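\documentclass[aps,pra,secnumarabic,amsmath,amssymb,nofootinbib,notitlepage]{revtex4-1}
\usepackage{bm}
\newcommand\bra[1]{\langle #1 |}
\newcommand\ket[1]{| #1 \rangle}
\newcommand\av[1]{\langle #1 \rangle}
\newcommand\re{\mathrm{Re}\,}
\newcommand\im{\mathrm{Im}\,}

\begin{document}

\title{Exact Sum Rules for Matter-Wave Imaging of Density Fluctuations in Lattice Bosons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the fringes of a Mach-Zehnder interferometer determine the on-site number fluctuations of the Bose-Hubbard ground state exactly, through a sum rule over the probe wave number. The rule holds for every filling, lattice size and interaction strength, and to all orders in the repulsive coupling to the probe. It retains the energy transfer and all correlations between sites. For a thin target the integrand is nonnegative, and the contrast alone, measured as a function of wave number and coupling, fixes the entire on-site number distribution. We give two-sided error bounds for data from a finite range of energies. Further, for a chain in the Born approximation, we construct averages of the total cross section that remove the correlations between sites exactly and the energy transfer to any prescribed order, and we find the threshold probe momentum that each order requires.
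\end{abstract}

\maketitle

\section{Introduction}

Bosons in an optical lattice tunnel between sites even at zero temperature, so that the number of atoms on a given site is uncertain. Its variance $\sigma^2$ is of the order of the filling in a weakly interacting superfluid, and becomes small in the Mott insulator~\cite{Fisher,Bloch}. Between these limits the ground state is strongly correlated and is not known in closed form. Our aim is to obtain $\sigma^2$, and the distribution behind it, from the scattering of a matter wave, without any approximation to that state.

Matter waves distinguish the two phases~\cite{SMH}, and their diffraction from lattice atoms has been observed~\cite{Gadway}. Sanders, Mintert and Buchleitner~\cite{SMB} proposed to measure $\sigma^2$ in this way. They found that the logarithm of the fringe contrast in an interferometer, and the inelastic cross section, depend linearly on it. Their derivation makes three approximations. It keeps the second order in the probe coupling and exponentiates the result, it neglects the energy given to the target, and it factorizes the density correlations between different sites. The last step is not generally valid: at fixed atom number, the covariances of one site with all the others add up to $-\sigma^2$.

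Mayer, Rodriguez and Buchleitner went beyond the last two approximations, using Bogoliubov theory for weak interactions~\cite{Mayer14} and a perturbation series for strong interactions~\cite{Mayer15}. Both calculations use the Born approximation, and neither is accurate near the phase transition. Nonperturbative scattering of a guided probe has been studied for a condensate on a few sites~\cite{Hunn}. Number statistics can also be obtained from scattered light~\cite{Mekhov,Kozlowski}, or from the time-dependent dephasing of a trapped impurity~\cite{Elliott}. To our knowledge, no relation between a matter-wave signal and $\sigma^2$ has been established across the whole phase diagram.

Here we remove all three approximations. The main result is the sum rule of Eq.~(\ref{eq:main}), which gives $\sigma^2$ exactly in terms of the phase and contrast of the fringes. The same analysis shows that the area under the logarithm of the contrast does not depend on the fluctuations, and that the contrast determines the full number distribution. We then bound the errors that arise when only slow probes are available. Finally, for the chain of Ref.~\cite{SMB}, we show that one average of the Born cross section, over energies below the band gap, gives $\sigma^2$ with an explicit small error at every interaction strength.

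Our tools have a long history. We use the projection method of Feshbach~\cite{Feshbach} and the dispersion theory of passive systems~\cite{Altarelli,Bernland,Han}. Our area law extends the lowest trace formula of Zakharov and Faddeev~\cite{ZF} for a static potential. The multichannel forms of such formulas involve the whole $S$-matrix~\cite{Graham}, whereas an interferometer measures one element of it. The new ingredient is a two-sided positivity property of this one element, which survives the internal dynamics of the target.

We set $\hbar=1$. The target consists of $N$ atoms of mass $m_T$ on $N_L$ sites $\bm R_j$ of a periodic chain or square lattice with coordination number $\nu$,
\begin{equation}
\hat H_{\rm BH}=-J\sum_{\langle j,l\rangle}\hat a_j^\dagger\hat a_l+\frac U2\sum_j\hat n_j(\hat n_j-1),\qquad J>0,\quad U\ge0,
\end{equation}
where the first sum runs over ordered pairs of neighbors. The lattice spacing is $d=\pi/k_L$ and its depth is $sE_r$, with $E_r=k_L^2/2m_T$. The ground state $\ket{n_0}$ is unique, translation invariant and positive in the number basis. We write $\bar n=N/N_L$, and $p_n$ for the probability of finding $n$ atoms on a site.

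The lattice lies in the plane $z=0$, and a probe of mass $m$ arrives along $z$. As in the explicit calculation of Ref.~\cite{SMB}, we take the density to be diagonal in the Wannier basis and the target to be thin along the beam. Appendix~\ref{app:thick} treats a target of any thickness. The full Hamiltonian is
\begin{equation}
\label{eq:H}
\hat H=\frac{\hat p_z^2}{2m}+\hat h_\perp+\hat H_{\rm BH}+\frac1m\,\delta(z)\,\hat W .
\end{equation}
We consider two kinds of probe. A \emph{free} probe has $\hat h_\perp=\hat{\bm p}_\perp^2/2m$ on a periodic square of side $L$, and scattering length $a_s>0$. A \emph{guided} probe moves in an array of tubes, one through each site, with tunneling $J_p>0$ between neighboring tubes and coupling $g>0$. The respective interactions are
\begin{equation}
\hat W=2\pi a_s\sum_j\hat n_j\,u(\hat{\bm r}_\perp-\bm R_j),\qquad
\hat W=g\sum_j\hat n_j\ket j\bra j ,
\end{equation}
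where $u\ge0$ is the smooth, normalized column density of a Wannier function. We neglect the overlap of the profiles $u$ on different sites. For $s=15$, the relative overlap of neighboring Gaussian profiles is $e^{-\pi^2\sqrt s/2}<10^{-8}$.

The probe enters in its uniform transverse state. Let $\ket0$ be the product of this state and $\ket{n_0}$, and let brackets denote averages in $\ket0$. Then
\begin{equation}
\label{eq:moments}
\av{\hat W^r}=c_r\av{\hat n_j^r},\qquad
c_r=(2\pi a_s)^r\frac{N_L}{L^2}\int\! d^2r_\perp\,u^r\quad\text{(free)},\qquad c_r=g^r\quad\text{(guided)} .
\end{equation}
No correlation between different sites appears in these moments. The mean $\bar W=c_1\bar n$ is known, and our task is to measure the variance
\begin{equation}
\label{eq:Delta}
\Delta^2=\av{\hat W^2}-\bar W^2=c_2(\sigma^2+\bar n^2)-\bar W^2 .
\end{equation}

\section{Exact Interference Measurement of Density Fluctuations}
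\label{sec:exact}

We place the target in one arm of a Mach-Zehnder interferometer. Only the forward wave that leaves the target in its ground state interferes with the other arm. Its amplitude at wave number $k$ is $t(k)=Ce^{i\phi}$, where $\phi$ is the fringe shift and $C=e^{-\xi}$ is the contrast, normalized as in Ref.~\cite{SMB}.

Define $\hat M=2m(\hat h_\perp+\hat H_{\rm BH})+\text{const}$, with the constant chosen so that $\hat M\ket0=0$. This operator is nonnegative and has discrete spectrum. Its eigenvalues are the values of $k^2$ at which new channels open. The operator $\hat W$ is nonnegative and bounded. The scattering state obeys
\begin{equation}
\label{eq:schr}
\bigl[-\partial_z^2+\hat M+2\delta(z)\hat W\bigr]\psi(z)=k^2\psi(z).
\end{equation}
We solve this for $\im k>0$, and recover outgoing waves as boundary values on the real axis. Put
\begin{equation}
\kappa=-ik,\qquad\hat\kappa=(\hat M+\kappa^2)^{1/2},\qquad\hat A=\hat\kappa+\hat W,
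\end{equation}
with the principal square root. The solution has the form $\psi(z)=e^{-\kappa z}\ket0+e^{-\hat\kappa|z|}(\psi(0)-\ket0)$, and the jump of its derivative at $z=0$ requires $\hat A\psi(0)=\kappa\ket0$. To all orders, therefore,
\begin{equation}
\label{eq:t}
t(k)=\kappa\,\bra0\hat A^{-1}\ket0 .
\end{equation}

Let $\hat Q=1-\ket0\bra0$. Since $\re\hat\kappa\ge\re\kappa>0$, both $\hat A$ and its restriction $\hat Q\hat A\hat Q$ have inverses that are analytic in $k$. When $k$ lies in the first quadrant, $\kappa$ and all eigenvalues of $\hat\kappa$ lie in the closed fourth quadrant. So does every expectation value of $\hat A$. For real $k>0$ away from the thresholds, these expectation values stay away from zero, so both inverses have limits there. The second quadrant follows from $\hat A(-k^*)=\hat A(k)^\dagger$.

To separate the fluctuations from the mean, we introduce
\begin{equation}
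\ket v=(\hat W-\bar W)\ket0,\qquad\ket\chi=(\hat Q\hat A\hat Q)^{-1}\ket v,\qquad F(k)=\av{v|\chi},
\end{equation}
so that $\av{v|v}=\Delta^2$. The vector $\ket\zeta=\ket0-\ket\chi$ satisfies $\hat A\ket\zeta=(\kappa+\bar W-F)\ket0$. Comparison with Eq.~(\ref{eq:t}) gives
\begin{equation}
\label{eq:feshbach}
\frac{\kappa}{t}=\kappa+\bar W-F .
\end{equation}
Thus $F$ is measurable. For real $k>0$ its real and imaginary parts are
\begin{equation}
\label{eq:RD}
\mathcal R(k)=\bar W+\frac{k\sin\phi}{C},\qquad\mathcal D(k)=k\Bigl(\frac{\cos\phi}{C}-1\Bigr).
\end{equation}
The second quantity measures incoherent and diffractive scattering. The coherent reflection amplitude is $t-1$, so the probability of scattering into any other channel is $1-|t|^2-|t-1|^2=2C^2\mathcal D/k$.

Now evaluate $\hat A$ in the states $\ket\chi$ and $\ket\zeta$. Using $\bra\zeta\hat\kappa\ket\zeta=\kappa+\bra\chi\hat\kappa\ket\chi$, we find
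\begin{equation}
F^*=\bra\chi\hat A\ket\chi,\qquad\bar W-F=\bra\chi\hat\kappa\ket\chi+\bra\zeta\hat W\ket\zeta .
\end{equation}
For $k$ in the first quadrant, both right-hand sides lie in the fourth quadrant. In particular $\mathcal D\ge0$. Moreover, $(\bar W-F)/\kappa$ is a ratio of two numbers from the same quadrant and has a nonnegative real part. By reflection, throughout the upper half plane,
\begin{equation}
\label{eq:positivity}
0\le\re F\le\bar W,\qquad\re\frac1t\ge1 .
\end{equation}
These inequalities hold however many channels are open and however much energy the target absorbs.

The variance appears on the imaginary axis, $k=i\Lambda$, where $\hat A$ is a positive operator with
\begin{equation}
\label{eq:sandwich}
\Lambda+\hat W\le\hat A\le\Lambda+\hat W+\frac{\hat M}{2\Lambda}.
\end{equation}
The left inequality gives $F(i\Lambda)\le\Delta^2/\Lambda$. The Cauchy-Schwarz inequality gives $F(i\Lambda)\ge\Delta^4/\bra v\hat A\ket v$. Inserting the right inequality and using $1/(1+x)\ge1-x$, we obtain
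\begin{equation}
\label{eq:asym}
0\le\Delta^2-\Lambda F(i\Lambda)\le\frac{\mu_W}{\Lambda}+\frac{\mu_M}{2\Lambda^2},\qquad
\mu_W=\bra v\hat W\ket v,\quad\mu_M=\bra v\hat M\ket v .
\end{equation}
Both moments are finite, and $\mu_M$ is evaluated in Appendix~\ref{app:moments}.

To connect the two axes we use standard facts about a function $G$ that is analytic in the upper half plane and obeys $G(-k^*)=G(k)^*$~\cite{Garnett}. The Poisson formula
\begin{equation}
\label{eq:poisson}
G(i\Lambda)=\frac{2\Lambda}{\pi}\int_0^\infty\!dk\,\frac{\re G(k)}{k^2+\Lambda^2}
\end{equation}
holds if $\re G$ is bounded, or if $G$ belongs to the Hardy space $H^2$. It also holds if $G$ is the logarithm of a function with positive real part, because such a function is outer. If $\re G$ is bounded and also integrable along the real axis, then $G\in H^2$.

By Eq.~(\ref{eq:positivity}), the Poisson formula applies to $F$. We multiply it by $\Lambda$ and let $\Lambda\to\infty$. The left side tends to $\Delta^2$ by Eq.~(\ref{eq:asym}), and the right side converges monotonically because $\mathcal R\ge0$. With Eq.~(\ref{eq:Delta}), the result is
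\begin{equation}
\label{eq:main}
\boxed{\;c_2(\sigma^2+\bar n^2)-\bar W^2=\frac2\pi\int_0^\infty\!dk\,\Bigl[\bar W+\frac{k\sin\phi(k)}{C(k)}\Bigr],\;}
\end{equation}
with an integrand that lies between $0$ and $\bar W$. For a guided probe the left side is simply $g^2\sigma^2$. The parameters $U$ and $J$ do not appear, so Eq.~(\ref{eq:main}) holds at the phase transition just as it does in either phase.

The derivation also covers the Fock state at $J=0$ and integer filling, which is the reference used in Ref.~\cite{SMB}. Labeling its fringes by MI and subtracting, we find
\begin{equation}
\label{eq:mott}
\sigma^2=\frac{2}{\pi c_2}\int_0^\infty\!dk\,k\Bigl[\frac{\sin\phi}{C}-\frac{\sin\phi_{\rm MI}}{C_{\rm MI}}\Bigr].
\end{equation}

We turn to the contrast by itself. Eq.~(\ref{eq:positivity}) implies $\re t>0$ and $\xi\ge0$, so that the Poisson formula applies to $\ln t$:
\begin{equation}
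\label{eq:outer}
t(i\Lambda)=\exp\Bigl[-\frac{2\Lambda}{\pi}\int_0^\infty\!dk\,\frac{\xi(k)}{k^2+\Lambda^2}\Bigr].
\end{equation}
The contrast therefore determines $t$ everywhere, including its phase. By Eqs.~(\ref{eq:feshbach}) and~(\ref{eq:asym}), $-\Lambda\ln t(i\Lambda)\to\bar W$. Monotone convergence then gives the area law
\begin{equation}
\label{eq:area}
\int_0^\infty\!dk\,\ln\frac1{C(k)}=\frac\pi2\,\bar W .
\end{equation}
The area depends only on the mean density. It follows that the suppression of contrast by fluctuations, found at second order in Ref.~\cite{SMB}, cannot hold at all wave numbers for a fixed coupling. If $C\le C_{\rm MI}$ everywhere, equality of the areas forces $C=C_{\rm MI}$. Then $t=t_{\rm MI}$, and Eq.~(\ref{eq:mott}) gives $\sigma^2=0$. Nonzero fluctuations must \emph{increase} the contrast at some wave numbers.

A simple example illustrates both sum rules. Take $\hat M=0$, and let $\hat W$ equal $g$ with probability $f$ and vanish otherwise. With $x=(1-f)g$, one has $t=(\kappa+x)/(\kappa+g)$ and $\mathcal R=f(1-f)g^2x/(x^2+k^2)$. The right side of Eq.~(\ref{eq:main}) is the variance $f(1-f)g^2$, and the area is $\pi fg/2$. The gain in contrast occurs at small $k$, where empty sites transmit and a uniform sheet would reflect.

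The contrast contains more than the variance. Consider the generating function
\begin{equation}
\mathcal G(\Lambda)=\Bigl\langle\frac{\Lambda}{\Lambda+\hat W}\Bigr\rangle .
\end{equation}
The left inequality in Eq.~(\ref{eq:sandwich}) gives $t(i\Lambda)\le\mathcal G$. For a lower bound we use $\bra0\hat A^{-1}\ket0\ge2\av{0|y}-\bra y\hat A\ket y$ with the trial state $\ket y=(\Lambda+\hat W)^{-1}\ket0$. This yields $t(i\Lambda)\ge\mathcal G-\frac12\bra y\hat M\ket y$. Appendix~\ref{app:moments} shows that $\bra y\hat M\ket y\le\mu_M/\Lambda^4$, and so
\begin{equation}
\label{eq:fcs}
\mathcal G(\Lambda)-\frac{\mu_M}{2\Lambda^4}\le\exp\Bigl[-\frac{2\Lambda}{\pi}\int_0^\infty\!dk\,\frac{\xi(k)}{k^2+\Lambda^2}\Bigr]\le\mathcal G(\Lambda).
\end{equation}
Let $\Lambda$ grow with the ratio $\lambda=g/\Lambda$, or $a_s/\Lambda$, held fixed. Then $\mathcal G$ is constant and the two bounds merge as $\Lambda^{-2}$. As a function of $\lambda$, the limit generates all moments in Eq.~(\ref{eq:moments}), and hence all $p_n$. For a guided probe it equals $\sum_np_n/(1+\lambda n)$.

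\section{Interference Measurement with Slow Probes}
\label{sec:window}

The identities above involve all wave numbers, whereas a single-band model describes an experiment only below the band gap. We now use data from $0<k<k_c$ alone. The resulting bounds require the model to be accurate only in that range. We write $E_c=k_c^2/2m$.

Truncating Eq.~(\ref{eq:main}) already gives a lower bound on $\Delta^2$. It is more convenient to suppress the contribution of very slow probes, for which the contrast can be small. The function
\begin{equation}
b(k)=\frac{2\kappa}{\kappa+\sqrt{\kappa^2+k_c^2}}
\end{equation}
is analytic in the upper half plane and tends to one at $k=i\infty$. The two terms in its denominator lie in the same quadrant, so $|b|\le2$. Since $\mathcal R$ is bounded and integrable, $F$ and $bF$ belong to $H^2$. On the real axis,
\begin{equation}
\re(bF)=\frac{2k}{k_c^2}\Bigl[k\mathcal R+\sqrt{k_c^2-k^2}\,\mathcal D\Bigr]\quad(0<k<k_c),
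\end{equation}
while for $k>k_c$ we have $\re(bF)=b\mathcal R$ with $1\le b\le2$. Both expressions are nonnegative. The argument that led to Eq.~(\ref{eq:main}) therefore gives $\Delta^2=\frac2\pi\int_0^\infty dk\,\re(bF)$, of which the measured part is
\begin{equation}
\label{eq:Dc}
\Delta_c^2=\frac{4}{\pi k_c^2}\int_0^{k_c}\!dk\,k\Bigl[k\mathcal R+\sqrt{k_c^2-k^2}\,\mathcal D\Bigr].
\end{equation}
In the remainder we use $b\le4k^2/(k^2+k_c^2)$. By Eqs.~(\ref{eq:poisson}) and~(\ref{eq:main}), the remainder is then at most $4[\Delta^2-k_cF(ik_c)]$, and Eq.~(\ref{eq:asym}) gives
\begin{equation}
\label{eq:cert}
0\le\Delta^2-\Delta_c^2\le\frac{4\mu_W}{k_c}+\frac{2\mu_M}{k_c^2}.
\end{equation}
For a guided probe, Appendix~\ref{app:moments} shows that $\mu_M\le2mg^2\epsilon\bar n$, where $\epsilon=\nu(J+2J_p)$. Thus
\begin{equation}
\label{eq:certguided}
0\le\sigma^2-\frac{\Delta_c^2}{g^2}\le\frac{4g}{k_c}\av{\hat n_j(\hat n_j-\bar n)^2}+\frac{2\epsilon\bar n}{E_c}.
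\end{equation}
The measured quantity never overestimates the fluctuations, at any coupling. The first error term contains a single-site moment and can be reduced by lowering $g$. The second is the ratio of a tunneling energy to the probe energy, and is independent of $U$ and $N_L$.

The area law controls the truncation of Eq.~(\ref{eq:fcs}) in a similar way. Combining Eqs.~(\ref{eq:outer}) and~(\ref{eq:area}) with $\ln t\le t-1\le\mathcal G-1$ at $k=ik_c$, we find
\begin{equation}
\frac1\pi\int_{k_c}^\infty\!dk\,\xi\le\frac2\pi\int_0^\infty\!dk\,\frac{k^2\xi}{k^2+k_c^2}
=\bar W+k_c\ln t(ik_c)\le\Bigl\langle\frac{\hat W^2}{k_c+\hat W}\Bigr\rangle\le\frac{\av{\hat W^2}}{k_c}.
\end{equation}
Cutting off the integral in Eq.~(\ref{eq:fcs}) at $k_c$ therefore raises the exponential by at most $2\Lambda\av{\hat W^2}/k_c^3$. For a guided probe we use $\sigma^2\le\bar n$ (Appendix~\ref{app:moments}) and obtain, with $\lambda=g/\Lambda$ and $E_\Lambda=\Lambda^2/2m$,
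\begin{equation}
\label{eq:fcswindow}
-\frac{\lambda^2\epsilon\bar n}{2E_\Lambda}\le
\exp\Bigl[-\frac{2\Lambda}{\pi}\int_0^{k_c}\!dk\,\frac{\xi(k)}{k^2+\Lambda^2}\Bigr]-\sum_n\frac{p_n}{1+\lambda n}
\le2\lambda^2\bar n(\bar n+1)\Bigl(\frac{\Lambda}{k_c}\Bigr)^3 .
\end{equation}
No unknown property of the target enters these bounds. They hold for all $U/J$, all lattice sizes and all couplings. Choosing $E_\Lambda=\epsilon^{2/5}E_c^{3/5}$ makes both errors of order $(\epsilon/E_c)^{3/5}$.

For a free probe, $\mu_M$ also contains the transverse recoil from a Wannier function of width $\ell$. Eq.~(\ref{eq:cert}) is then tight only if $k_c\ell\gg1$, which below the band gap requires a heavy probe. In the next section we treat a free probe of any mass at weak coupling, where the periodicity of the lattice supplies the missing momenta.

\section{Density Fluctuations and the Total Cross Section}
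\label{sec:born}

We now take the configuration for which Ref.~\cite{SMB} gives explicit results: a free probe at normal incidence on a tightly confined chain, in the first Born approximation. Along the chain the Wannier function is a Gaussian of width $\ell=s^{-1/4}/k_L$. For a target eigenstate $\ket n$ with excitation energy $\omega_n\ge0$, define
\begin{equation}
S_n(q)=\frac1{N_L}\Bigl|\bra n\sum_je^{iqjd}\,\hat n_j\ket{n_0}\Bigr|^2 .
\end{equation}
Let $k'^2=k^2-2m\omega_n$, and let $q$ be the momentum transferred along the chain. The contribution of $\ket n$ to the differential cross section is $a_s^2N_L(k'/k)e^{-\ell^2q^2/2}S_n(q)$~\cite{VanHove,SMH}. Since $k'd\Omega=2\pi\,dq$ after integration around the chain, the total cross section is
\begin{equation}
\label{eq:stot}
\sigma_{\rm tot}(k)=\frac{2\pi a_s^2N_L}{k}\int\!dq\,e^{-\ell^2q^2/2}\sum_nS_n(q)\,\theta(k^2-q^2-2m\omega_n).
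\end{equation}
It includes the elastic term. For a wide beam, the optical theorem gives $\xi=\sigma_{\rm tot}/2L^2$ at this order, so either quantity may be measured. If one drops $\omega_n$ and replaces the inelastic part of $\sum_nS_n(q)$ by the constant $\sigma^2$, one recovers the error-function dependence of Ref.~\cite{SMB}. We make neither replacement.

The functions $S_n$ have period $2k_L$. Their average over one period contains only on-site terms,
\begin{equation}
\label{eq:mr}
\frac1{2k_L}\int_0^{2k_L}\!dq\sum_n\omega_n^rS_n(q)=\av{\hat n_j(\hat H_{\rm BH}-E_{n_0})^r\hat n_j}\equiv m_r ,
\end{equation}
and $m_0=\sigma^2+\bar n^2$. We therefore seek a distribution of probe energies that samples the Brillouin zone uniformly. For a function $\Phi(y)$ that vanishes for $y\ge k_c^2$, let
\begin{equation}
\label{eq:I}
I[\Phi]=-\frac1{4\pi a_s^2N_Lk_L}\int_0^{k_c}\!dk\,k\,\sigma_{\rm tot}(k)\,\frac{d\Phi(k^2)}{dk}.
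\end{equation}
Inserting Eq.~(\ref{eq:stot}) and folding the $q$ integral into one period, with $q_l=q+2k_Ll$, gives
\begin{equation}
\label{eq:kernel}
I[\Phi]=\frac1{2k_L}\int_0^{2k_L}\!dq\sum_nS_n(q)\,\mathcal K(q,2m\omega_n),\qquad
\mathcal K(q,y)=\sum_{l\in\mathbb Z}e^{-\ell^2q_l^2/2}\,\Phi(q_l^2+y).
\end{equation}
The condition $\mathcal K(q,0)=1$ is Nyquist's criterion from signal transmission~\cite{Nyquist}. It is met by a raised cosine with $k_c=2k_L$,
\begin{equation}
\label{eq:cosine}
\Phi(k^2)=e^{\ell^2k^2/2}\cos^2\frac{\pi k}{4k_L},
\end{equation}
because only $l=0$ and $l=-1$ contribute, and the two squared cosines add to one.

It remains to bound the effect of the energy transfer. With $x=\pi k/2k_L\in[0,\pi]$,
\begin{equation}
-\Phi'(k^2)=e^{\ell^2k^2/2}\Bigl[\frac{\pi^2}{16k_L^2}\frac{\sin x}{x}-\frac{\ell^2}{2}\cos^2\frac x2\Bigr].
\end{equation}
On this interval $\cos^2(x/2)\le(\sin x)/x\le e^{-x^2/6}$. For any depth $s\ge1.5$ we have $\ell^2k_L^2\le\pi^2/12$, and hence $0\le-\Phi'\le\pi^2/16k_L^2$. The weight in Eq.~(\ref{eq:I}) is thus nonnegative, and can be realized as the velocity distribution of a single beam. The same bound gives $0\le1-\mathcal K(q,y)\le\pi^2y/8k_L^2$. Using Eq.~(\ref{eq:mr}) and $m_1\le2J\bar n$ (Appendix~\ref{app:moments}), we arrive at
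\begin{equation}
\label{eq:born}
\boxed{\;0\le\sigma^2+\bar n^2-I[\Phi]\le\frac{\pi^2}{4}\,\frac{m}{m_T}\,\frac{J}{E_r}\,\bar n .\;}
\end{equation}
This holds for every $U/J$, filling and chain length, even when $U$ exceeds the probe energy, and it needs no reference measurement. For equal masses and $s=15$, where $J=0.0065E_r$~\cite{Mayer14}, the right side is about $0.016\,\bar n$. The largest probe energy is then $4E_r$, below the band gap of $6.28E_r$.

The error in Eq.~(\ref{eq:born}) is the first of the corrections to the static approximation studied by Placzek~\cite{Placzek}. If we allow a smooth weight of either sign, these corrections can be canceled without knowing their values. To remove them through order $p$, we require
\begin{equation}
\label{eq:orderp}
\partial_y^r\mathcal K(q,0)=\delta_{r0}\qquad\text{for all $q$ and }r=0,\dots,p .
\end{equation}
Appendix~\ref{app:weights} constructs such a $\Phi$ whenever $k_c>(p+1)k_L$, and proves that none exists if $k_c<(p+1)k_L$. Taylor's theorem and Eq.~(\ref{eq:mr}) then give
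\begin{equation}
\label{eq:bornp}
\bigl|\sigma^2+\bar n^2-I[\Phi]\bigr|\le B_p\Bigl(\frac{m}{k_L^2}\Bigr)^{p+1}m_{p+1},
\end{equation}
where $B_p$ depends only on $p$, $k_c/k_L$ and $s$. For equal masses and $s=15$, the band gap allows $k_c\approx2.5k_L$, so that $p=1$ is accessible. Since $m_2\le16J^2\bar n(\bar n+2)$, the error is then of order $(J/E_r)^2$, again uniformly in $U$ and $N_L$.

\section{Conclusions}

We have derived an exact relation between the fringes of a matter-wave interferometer and the on-site number fluctuations of lattice bosons. It includes multiple scattering, the motion of the target and all correlations between sites. For a thin target, the fluctuations redistribute the loss of contrast among wave numbers without changing its total, and this redistribution encodes the whole number distribution. Data from a finite range of energies give bounds on both the variance and the generating function.

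At weak coupling, a beam with a prescribed velocity distribution measures the fluctuations of a chain at every interaction strength. Each additional $k_L$ of probe momentum allows one more order in the energy transfer to be removed.

Our results assume a single band, a target in its ground state and, in Secs.~\ref{sec:exact} and~\ref{sec:window}, a repulsive probe. We have not obtained a tight all-orders bound below the band gap for a free probe of the same mass as the target atoms. For that case we rely on the Born approximation of Sec.~\ref{sec:born}.

\appendix

\section{Derivation of the Energy Moments}
\label{app:moments}

Let $c$ label the occupation numbers, together with the tube if the probe is guided. The ground state $\psi_0$ is nonnegative, and the tunneling matrix elements $H_{cc'}$ are nonpositive. For a real function $f$ of the configuration,
\begin{equation}
\label{eq:dirichlet}
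\av{f\hat Mf}=\tfrac12\av{[f,[\hat M,f]]}=\av{|\nabla_\perp f|^2}+m\sum_{c\ne c'}|H_{cc'}|\,\psi_0(c)\psi_0(c')\,[f(c)-f(c')]^2 .
\end{equation}
The gradient term is present only for a free probe, for which the last term is also integrated over $\bm r_\perp$. The function $1/(\Lambda+x)$ has slope at most $\Lambda^{-2}$ for $x\ge0$. Comparing $f=(\Lambda+\hat W)^{-1}$ with $f=\hat W$, term by term, proves $\bra y\hat M\ket y\le\mu_M/\Lambda^4$.

The choice $f=\hat n_j$ gives the lattice $f$-sum rule,
\begin{equation}
m_1=\frac J2\sum_l\av{\hat a_j^\dagger\hat a_l+\hat a_l^\dagger\hat a_j}\le\frac J2\sum_l\av{\hat n_j+\hat n_l}=\nu J\bar n ,
\end{equation}
where $l$ runs over the neighbors of $j$. The ideal condensate minimizes the kinetic energy, so for $U>0$ its interaction energy is at least that of the ground state. This gives $\av{\hat n_j(\hat n_j-1)}\le\bar n^2$, that is, $\sigma^2\le\bar n$. For $U=0$ the two states coincide and the same bound holds.

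For a guided probe, Eq.~(\ref{eq:dirichlet}) and $\av{(\hat n_j-\hat n_l)^2}\le4\sigma^2$ now give
\begin{equation}
\mu_M=2mg^2\Bigl[m_1+\frac{J_p}{2}\sum_l\av{(\hat n_j-\hat n_l)^2}\Bigr]\le2mg^2\nu(J+2J_p)\bar n .
\end{equation}
For a free probe,
\begin{equation}
\mu_M=c_2\Bigl[2m\,m_1+\av{\hat n_j^2}\,\frac{\int|\nabla u|^2}{\int u^2}\Bigr],
\end{equation}
in which the ratio of integrals is of order $\ell^{-2}$.

Finally, $m_2$ is the squared norm of $[\hat H_{\rm BH},\hat n_j]\ket{n_0}$. On a chain this vector is a sum of four tunneling terms. Each has squared norm $J^2\av{\hat n_j(\hat n_l+1)}\le J^2\bar n(\bar n+2)$, so that $m_2\le16J^2\bar n(\bar n+2)$.

\section{Derivation of the Sum Rule for a Thick Target}
\label{app:thick}

Replace $\delta(z)\hat W$ in Eq.~(\ref{eq:schr}) by $\hat V(z)$. We take this to be a bounded, nonnegative function of the occupations and the transverse position, which vanishes outside a finite interval of $z$. Set $\hat W=\int dz\,\hat V(z)$. For a planar lattice Eq.~(\ref{eq:moments}) is unchanged. For a three-dimensional lattice aligned with the beam, $\hat n_j$ becomes the number of atoms in a column.

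For $\im k>0$, the energy $k^2$ lies outside the spectrum of the nonnegative Hamiltonian. The scattering state is therefore unique and analytic in $k$. The function $\eta(z)=e^{\kappa z}\psi(z)$ obeys
\begin{equation}
-\eta''+2\kappa\eta'+(\hat M+2\hat V)\eta=0 .
\end{equation}
It tends exponentially to $\ket0$ as $z\to-\infty$. It tends exponentially to $t\ket0$ as $z\to+\infty$, because $\re\hat\kappa>\re\kappa$ in every other channel. We take the inner product with $\eta$, integrate, divide by $\kappa$ and take the real part:
\begin{equation}
1-|t|^2=\re\frac1\kappa\int\!dz\,\Bigl[\|\eta'\|^2+\bra\eta\hat M+2\hat V\ket\eta\Bigr]\ge0 .
\end{equation}
Hence $1-t$ is bounded and has a nonnegative real part.

At $k=i\Lambda$ we use the integral equations
\begin{equation}
\eta(z)=\ket0-\int\!dz'\,\hat\kappa^{-1}e^{\Lambda(z-z')-\hat\kappa|z-z'|}\,\hat V(z')\eta(z'),\qquad
t=1-\frac1\Lambda\int\!dz\,\bra0\hat V(z)\ket{\eta(z)} .
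\end{equation}
The kernel multiplying $\hat V(z')$ has norm at most $1/\Lambda$, so the iteration converges for large $\Lambda$. Multiplied by $\Lambda$, the kernel tends strongly to $\theta(z-z')$. The operators $\hat V(z)$ commute with one another, and dominated convergence gives
\begin{equation}
\label{eq:thickasym}
1-t(i\Lambda)=\frac{\bar W}{\Lambda}-\frac{\av{\hat W^2}}{2\Lambda^2}+o(\Lambda^{-2}).
\end{equation}
By Eq.~(\ref{eq:poisson}) and monotone convergence, $\re(1-t)$ is integrable, so that $1-t\in H^2$. The conjugate Poisson formula for such a function reads $1-t(i\Lambda)=-\frac2\pi\int_0^\infty dk\,kC\sin\phi/(k^2+\Lambda^2)$. Subtracting this from $\bar W/\Lambda=\frac2\pi\int_0^\infty dk\,\bar W/(k^2+\Lambda^2)$ and using Eq.~(\ref{eq:thickasym}), we obtain
\begin{equation}
\av{\hat W^2}=\frac4\pi\lim_{\Lambda\to\infty}\int_0^\infty\!dk\,\frac{\Lambda^2}{k^2+\Lambda^2}\,\bigl[\bar W+kC\sin\phi\bigr].
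\end{equation}
The fringes thus determine the fluctuations exactly at any thickness, although we claim no definite sign for this integrand. The limit $\Lambda\to\infty$ does not commute with that of zero thickness, which is why the thin target has its own form, Eq.~(\ref{eq:main}).

\section{Derivation of the Weights $\Phi$}
\label{app:weights}

Put $\Psi(y)=e^{-\ell^2y/2}\Phi(y)$, so that $\mathcal K(q,y)=e^{\ell^2y/2}\sum_l\Psi(q_l^2+y)$. Eq.~(\ref{eq:orderp}) is equivalent to $\sum_l\Psi^{(r)}(q_l^2)=(-\ell^2/2)^r$ for $r\le p$. Define
\begin{equation}
h_r(x)=\int\!dq\,e^{iqx}\,\Psi^{(r)}(q^2).
\end{equation}
By Poisson summation, the conditions become $h_r(jd)=2k_L(-\ell^2/2)^r\delta_{j0}$ for all integers $j$. Integration by parts gives $h_{r+1}'=xh_r/2$. In the variable $X=x^2/4$, therefore, $h_{p-r}=d^rh_p/dX^r$. The conditions are thus equivalent to two requirements on $h_p$. It must have a zero of order at least $p+1$ at every $x=jd\ne0$, and
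\begin{equation}
\label{eq:taylor}
\frac{d^rh_p}{dX^r}\Big|_{X=0}=2k_L\Bigl(-\frac{\ell^2}{2}\Bigr)^{p-r},\qquad r=0,\dots,p .
\end{equation}
Conditions of this type are familiar from the work of Strang and Fix on approximation by translates~\cite{Strang}.

Suppose that $k_c>(p+1)k_L$. Let $\beta(x)$ be the Fourier transform of a real, even, smooth function supported in $|q|<k_c-(p+1)k_L$, with $\beta(0)=1$. Set
\begin{equation}
h_p(x)=P(X)\,\beta(x)\Bigl(\frac{\sin k_Lx}{k_Lx}\Bigr)^{p+1}.
\end{equation}
This has the required zeros. Eq.~(\ref{eq:taylor}) is a triangular linear system with nonzero diagonal, which fixes a real polynomial $P$ of degree at most $p$. The inverse transform of $h_p$ is even, smooth and supported in $|q|<k_c$. It is therefore a smooth function of $q^2$~\cite{Whitney}, which we take as $\Psi^{(p)}$. Integrating $p$ times downward from $y=k_c^2$ gives $\Psi$, and hence $\Phi$. Only finitely many terms contribute to $\mathcal K$, so $\partial_y^{p+1}\mathcal K$ is bounded for $y\ge0$, as required for Eq.~(\ref{eq:bornp}).

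Conversely, let $\Phi$ be any smooth solution. Then $h_p$ is entire, with $|h_p(x)|\le\text{const}\cdot e^{k_c|\im x|}$ and $h_p(0)\ne0$. It has at least $2(p+1)\lfloor r/d\rfloor$ zeros in $|x|\le r$. Jensen's formula on a circle of radius $R$ gives
\begin{equation}
\frac{2(p+1)R}{d}-O(\ln R)\le\frac{2k_cR}{\pi}+O(1).
\end{equation}
Letting $R\to\infty$ shows that $k_c\ge(p+1)\pi/d=(p+1)k_L$.

\begin{thebibliography}{99}
\bibitem{Fisher} M. P. A. Fisher, P. B. Weichman, G. Grinstein, and D. S. Fisher, Phys. Rev. B \textbf{40}, 546 (1989).
\bibitem{Bloch} I. Bloch, J. Dalibard, and W. Zwerger, Rev. Mod. Phys. \textbf{80}, 885 (2008).
\bibitem{SMH} S. N. Sanders, F. Mintert, and E. J. Heller, Phys. Rev. Lett. \textbf{105}, 035301 (2010).
\bibitem{Gadway} B. Gadway, D. Pertot, J. Reeves, and D. Schneble, Nature Phys. \textbf{8}, 544 (2012).
\bibitem{SMB} S. N. Sanders, F. Mintert, and A. Buchleitner, arXiv:1102.0803 (2011).
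\bibitem{Mayer14} K. Mayer, A. Rodriguez, and A. Buchleitner, Phys. Rev. A \textbf{90}, 023629 (2014); arXiv:1406.6303.
\bibitem{Mayer15} K. Mayer, A. Rodriguez, and A. Buchleitner, Phys. Rev. A \textbf{91}, 053633 (2015); arXiv:1503.03661.
\bibitem{Hunn} S. Hunn, M. Hiller, D. Cohen, T. Kottos, and A. Buchleitner, J. Phys. B \textbf{45}, 085302 (2012).
\bibitem{Mekhov} I. B. Mekhov, C. Maschler, and H. Ritsch, Nature Phys. \textbf{3}, 319 (2007).
\bibitem{Kozlowski} W. Kozlowski, S. F. Caballero-Benitez, and I. B. Mekhov, arXiv:1411.7567.
\bibitem{Elliott} T. J. Elliott and T. H. Johnson, arXiv:1602.02579.
\bibitem{Feshbach} H. Feshbach, Ann. Phys. (N.Y.) \textbf{5}, 357 (1958).
\bibitem{Altarelli} M. Altarelli, D. L. Dexter, H. M. Nussenzveig, and D. Y. Smith, Phys. Rev. B \textbf{6}, 4502 (1972).
\bibitem{Bernland} A. Bernland, A. Luger, and M. Gustafsson, J. Phys. A \textbf{44}, 145205 (2011).
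\bibitem{Han} N. Han, R. Zhao, S. Yang, M. Li, H. Chen, and Y. Yang, arXiv:2608.10427.
\bibitem{ZF} V. E. Zakharov and L. D. Faddeev, Funct. Anal. Appl. \textbf{5}, 280 (1971).
\bibitem{Graham} N. Graham, R. L. Jaffe, M. Quandt, and H. Weigel, arXiv:quant-ph/0104136.
\bibitem{Garnett} J. B. Garnett, \emph{Bounded Analytic Functions} (Springer, New York, 2007), Chaps. I--III.
\bibitem{VanHove} L. Van Hove, Phys. Rev. \textbf{95}, 249 (1954).
\bibitem{Nyquist} H. Nyquist, Trans. AIEE \textbf{47}, 617 (1928).
\bibitem{Placzek} G. Placzek, Phys. Rev. \textbf{86}, 377 (1952).
\bibitem{Strang} G. Strang and G. Fix, in \emph{Constructive Aspects of Functional Analysis} (Cremonese, Rome, 1973).
\bibitem{Whitney} H. Whitney, Duke Math. J. \textbf{10}, 159 (1943).
\end{thebibliography}

\end{document}
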